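\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gr}{\mathcal{G}}

\title{A sharp form of the measurable Kesten theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to first order, the least amount by which short cycles raise the spectral radius of a $d$-regular graph above that of the tree. A closed geodesic of length $k$ counts with weight $(d-1)^{-k/2}$, different lengths add up, and the constant is optimal. The bound holds for unimodular random graphs, and for finite graphs $G$ with an error of order $1/\log^2|G|$.

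It follows that in a finite Ramanujan graph most balls of radius $(2-o(1))\log_{d-1}\log|G|$ are trees. A smaller order of error for Ramanujan graphs would improve the Alon--Boppana bound itself.

We also show that on every infinite Ramanujan graph, the expected number of visits of the random walk to short cycles after time $n$ is $O(1/n)$. This rate is optimal.
\end{abstract}

\section{Introduction}

Fix $d\ge3$ and put $q=d-1$. Our graphs are connected and $d$-regular, and may have loops and multiple edges. Write $M$ for the Markov operator. The {\bf spectral radius} $\rho(G)$ is $\|M\|$ if $G$ is infinite. If $G$ is finite, it is the largest modulus of an eigenvalue other than $\pm1$, so it is at least the second largest eigenvalue $\lambda_2(G)$. The regular tree has $\rho(\T_d)=2\sqrt q/d$, and $G$ is {\bf Ramanujan} if $\rho(G)\le\rho(\T_d)$.

Kesten \cite{kesten} proved that an infinite Ramanujan Cayley graph is a tree. Ab\'ert, Glasner and Vir\'ag \cite{agv} extended this to unimodular random graphs. For finite graphs they proved
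\begin{equation}\label{e:agv}
\frac{\rho(G)}{\rho(\T_d)}\ge 1+\frac{\gamma_k(G)}{2\cdot10^{11}\,2^{4k}q^{3k}k}-O\left(\frac{\log\log|G|}{\log|G|}\right),
\end{equation}
where $\gamma_k$ is the density of homologically nontrivial closed walks of length $k$. Lyons and Peres \cite{lp} gave a version of the infinite theorem that needs no unimodularity; see also Fraczyk \cite{fraczyk}. Huang and Rahman \cite{hr} treated irregular graphs with a common universal cover. We know of no earlier improvement of \eqref{e:agv}.

Here we find the optimal cycle term, and reduce the error to that of the Alon--Boppana bound.

\subsection{Estimates for finite graphs}

A {\bf closed geodesic} is a closed walk that does not backtrack, even when read cyclically. Let $g_k(G)$ be the average number of closed geodesics of length $k$ starting at a vertex. For odd $k$ we add the average number of half-loops (loops equal to their own reversal) at a vertex. Put
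\[
\Gamma_K(G)=\sum_{k=1}^K g_k(G)\,q^{-k/2},\qquad \nu=\frac{2d(d-1)}{(d-2)^2}.
\]
The weights $q^{-k/2}$ are those in Serre's work \cite{serre} on limiting eigenvalue distributions.

\begin{theorem}\label{t:finite}
For every $\delta\in(0,1)$ there is $c=c(d,\delta)>0$ such that for all finite $G$ with $|G|\ge1/c$ and all $K\ge1$,
\[
\frac{\lambda_2(G)}{\rho(\T_d)}\ge 1+(1-\delta)\min\left\{\frac{\Gamma_K(G)}{\nu},\frac{c}{K^2}\right\}-(1+\delta)\frac{\pi^2}{2\log_q^2|G|}.
\]
\end{theorem}

Some cutoff in the cycle term is needed, as $\Gamma_K$ is unbounded. The last term has the order of the error in the Alon--Boppana bound of Friedman and Nilli \cite{friedman,nilli}. For the count $\gamma_k$, the theorem gives \eqref{e:agv} with denominator $O(k^2d^k)$ and error $O(1/\log^2|G|)$; see the remark after Lemma \ref{l:closed}. Unlike the constants of \cite{agv}, our $c$ comes from a compactness argument and is not computed.

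\begin{theorem}\label{t:near}
There are $c,C>0$, depending only on $d$, with the following property. Let $G$ be finite, let $\eps\ge1/\log^2|G|$, and suppose that $\lambda_2(G)\le\rho(\T_d)+\eps$. Then
\begin{enumerate}
\item[(a)] $\Gamma_K(G)\le C\eps$ for all $K\le c/\sqrt\eps$;
\item[(b)] for all $r$, the proportion of vertices whose $r$-ball is not a tree is at most $C\eps q^r$;
\item[(c)] at most $C\eps^{3/2}|G|$ eigenvalues of $M$ exceed $\rho(\T_d)-\eps$.
\end{enumerate}
\end{theorem}

Thus in a Ramanujan graph almost all balls of radius $2\log_q\log|G|-t$ are trees, as soon as $t\to\infty$. The radius obtained in \cite{agv} is less than $\frac16\log_q\log|G|$. The next result shows that the factor $2$ is the right one under the hypothesis of Theorem \ref{t:near}.

\begin{theorem}\label{t:loops}
Let $(G_n)$ be non-bipartite Ramanujan graphs with $|G_n|\to\infty$, and let $\eps_n\to0$ satisfy $\eps_n\log^3|G_n|\to\infty$. For large $n$ there are graphs $G_n'$ on the same vertex sets, with at least $c(d)\eps_n|G_n|$ loops, such that
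\[
\rho(G_n')\le\rho(G_n)+\eps_n .
\]
All but $o(|G_n|)$ vertices of $G_n'$ are within distance $(1+o(1))\log_q(1/\eps_n)$ of a loop.
\end{theorem}

Non-bipartite Ramanujan graphs of unbounded size exist for every $d$, by Huang, McKenzie and Yau \cite{hmy}. So we may take any $\eps_n\to0$ with $\eps_n\ge1/\log^2|G_n|$. This shows that (a) is sharp up to the constant, and that the radius in (b) is sharp to first order.

\subsection{Unimodular random graphs and spectral measure}

Theorem \ref{t:finite} is a special case of our main result. For a unimodular random graph $(G,o)$, define $g_k$ and $\Gamma_K$ by taking expectations at the root, and let $\mu_G$ be the expected spectral measure of $M$ at the root.

\begin{theorem}[Main result]\label{t:main}
For every $\delta\in(0,1)$ there is $c=c(d,\delta)>0$ with the following property. If $(G,o)$ is a unimodular random graph and $\mu_G((\rho,1])\le\tau\le c$, then for all $K\ge1$,
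\[
\frac{\rho}{\rho(\T_d)}\ge 1+(1-\delta)\min\left\{\frac{\Gamma_K(G)}{\nu},\frac{c}{K^2}\right\}-(1+\delta)\frac{\pi^2}{2\log_q^2\tau}.
\]
For $\tau=0$ the last term is read as $0$.
\end{theorem}

If $G$ is infinite and ergodic, we may take $\rho=\rho(G)$ and $\tau=0$. The case $\rho=\rho(\T_d)$, $\tau=0$ is the measurable Kesten theorem \cite[Theorem 5]{agv}. With $\rho=\rho(\T_d)$ and $\tau>0$ we get a rate in \cite[Theorem 4]{agv}: if only a proportion $\tau$ of the eigenvalues exceed $\rho(\T_d)$, then $\Gamma_K=O(1/\log^2\tau)$.

The constant $\nu$ cannot be lowered, and cycles of any one length already show this.

\begin{theorem}\label{t:blocks}
For every $k\ge1$ there are infinite unimodular random graphs $G_r$, $r\ge1$, with $g_{jk}(G_r)\ge2q^{-r}$ for all $j\ge1$, such that as $r\to\infty$,
\[
\frac{\rho(G_r)}{\rho(\T_d)}\le1+\frac{1+o(1)}{\nu}\sum_{j\ge1}2q^{-r}q^{-jk/2}.
\]
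\end{theorem}

The case $k=1$ answers the third problem of \cite[Section 1.4]{agv}: loops of density $p$ need not raise the spectral radius by more than $O(p)$.

\subsection{Infinite Ramanujan graphs}

Let $G$ be an infinite Ramanujan graph, with no homogeneity assumption, and fix a starting vertex and $k\ge1$. Let $p_t$ be the probability that at time $t$ the simple random walk is on a closed walk of length at most $k$ that is not null-homotopic. Answering a question of \cite{agv}, Lyons and Peres \cite[Theorem 1.2]{lp} proved that $p_t\to0$. We find the optimal rate.

\begin{theorem}\label{t:walk}
For all $n\ge1$ we have $\sum_{t\ge n}p_t\le C(d,k)/n$. In particular, the walk almost surely meets such closed walks only finitely often. For every $d$ there is an infinite Ramanujan graph in which $\sum_{t\ge n}p_t\ge c(d)/n$ for all $n$, already for $k=1$.
\end{theorem}

\subsection{The method}

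As in \cite{lp}, we count nonbacktracking walks. Give each step weight about $q^{-1/2}$. Call a walk a lasso if it starts with an edge and ends with the reversal of that edge. The handle of a lasso can be prolonged in $q$ ways, each at cost $1/q$, so prolonging preserves the mean weight of lassos. Every closed geodesic is the head of new lassos. Two lassos at the same vertex form a new closed geodesic.

Hence the mean weight $y$ of lassos in a ball satisfies a Riccati inequality in the radius, roughly $y'\ge y^2+2\Gamma_K/\nu$. Its solutions blow up at a radius of order $\Gamma_K^{-1/2}$, while the spectral hypothesis keeps $y$ finite.

The delicate point is the quadratic term, since the two lassos might be negatively correlated. We exclude this by finding a time at which an entropy barely decreases. Comparing such a decrement with a Hellinger distance is a known device; see for instance Ozawa \cite{ozawa}. Averaging along the nonbacktracking walk to bound a spectral radius appears in Hoory \cite{hoory}. Riccati inequalities are classical in oscillation theory, and Theorem \ref{t:walk} is an analogue of Hille's criterion \cite{hille}.

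\subsection{Open problems}

We do not settle the first problem of \cite[Section 1.4]{agv}, which asks whether most balls of radius $c\log|G|$ in a Ramanujan graph are trees. Theorem \ref{t:loops} identifies an obstacle. If there are non-bipartite graphs with $\rho(G_n)\le\rho(\T_d)-\eps_n$ and $\eps_n\log^3|G_n|\to\infty$, then the graphs $G_n'$ are Ramanujan and the answer is negative. Likewise, a bound $o(1/\log^2|G|)$ on the density of loops in Ramanujan graphs would answer the following.

\begin{problem}
Is $\rho(G)\ge\rho(\T_d)-o(1/\log^2|G|)$ for finite non-bipartite $G$, as $|G|\to\infty$?
\end{problem}

To our knowledge this is open. In the other direction, Cohen and Maor \cite{cm} give graphs with $\lambda_2(G)\le\rho(\T_d)-c|G|^{-2/3}$. The idea of spending such a margin on short cycles is mentioned by Glasner \cite{glasner}.

\medskip
Section \ref{s:prelim} fixes notation. Section \ref{s:ball} derives the Riccati inequality, and Section \ref{s:bounds} uses it to prove Theorems \ref{t:finite}, \ref{t:near} and \ref{t:main}. The upper bound of Theorem \ref{t:walk} is proved in Section \ref{s:walk}, which depends only on Section \ref{s:prelim}. All examples are in Section \ref{s:examples}.

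\section{Preliminaries}\label{s:prelim}

Every directed edge $e$ has a tail $e^-$, a head $e^+$ and a reversal $\bar e$. It is a {\bf half-loop} if $\bar e=e$. Each vertex is the tail of $d$ edges. We write $e\to f$, and call $f$ a successor of $e$, if $f^-=e^+$ and $f\ne\bar e$. A walk $(e_1,\dots,e_k)$ is nonbacktracking if $e_1\to\dots\to e_k$, and is a closed geodesic if also $e_k\to e_1$. For a function $\alpha$ on directed edges, put
\[
P\alpha(e)=\frac1q\sum_{f:\,e\to f}\alpha(f).
\]
Let $A=dM$, and let $A_k(x,y)$ be the number of nonbacktracking walks of length $k$ from $x$ to $y$. Let $A_{x,R}$ be the adjacency matrix of the subgraph induced on the ball of radius $R$ about $x$. This ball has at most $3q^R$ vertices.

\subsection*{Walks and the covering tree}

We use some standard facts; see \cite{woess}. With $U_k$ the Chebyshev polynomials of the second kind,
\begin{equation}\label{e:cheb}
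q^{k/2}\,U_k\big(A/(2\sqrt q)\big)=A_k+A_{k-2}+A_{k-4}+\cdots .
\end{equation}
Let $z=u^{-1}+qu$ with $0<u\le q^{-1/2}$, and give a walk of length $n$ the weight $z^{-n}$. In $\T_d$, the walks from a vertex to a given neighbor, stopped on arrival, have total weight $u$. Lifting walks to $\T_d$ gives the Green function
\begin{equation}\label{e:green}
\Gr_z(x,y):=\sum_{n\ge0}z^{-n-1}A^n(x,y)=\frac{u}{1-u^2}\sum_{k\ge0}u^kA_k(x,y),
\end{equation}
where both sides may be infinite. Closed walks in a ball of $\T_d$ project injectively to $G$, so radial test functions in the tree give
\begin{equation}\label{e:ab}
\|A_{x,R}\|\ge2\sqrt q\cos\frac{\pi}{R+2}.
\end{equation}

\subsection*{Unimodular random graphs}

A random rooted graph $(G,o)$ is {\bf unimodular} if it satisfies the Mass Transport Principle $\ev\sum_xF(G,o,x)=\ev\sum_xF(G,x,o)$ for all invariant $F\ge0$; see \cite{al}. A finite graph with a uniform root is an example.

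For an invariant function $\alpha$ of a graph and a directed edge, $\ev\alpha$ denotes the mean at a uniform edge leaving $o$. By unimodularity we may equally use a uniform edge $e$ entering $o$. A uniform ordered pair of distinct successors of this $e$ is a uniform ordered pair of distinct edges leaving $o$. We denote such a pair by $(f,f')$. In particular, $\ev P\alpha=\ev\alpha$.

\begin{lemma}[Closed nonbacktracking walks]\label{l:closed}
For $k\ge1$ we have $\ev A_k(o,o)\le q^{k/2}\Gamma_k$.
\end{lemma}

\begin{proof}
A closed nonbacktracking walk has the form $pwp^{-1}$, where $w$ is a closed geodesic or a single half-loop. Given $w$, there are at most $q^i$ choices of $p^{-1}$ of length $i$. Transporting mass from the start of $p$ to the start of $w$ gives $\ev A_k(o,o)\le\sum_{0\le i<k/2}q^ig_{k-2i}$.
\end{proof}

\noindent{\bf Remark.} Two vertices at distance $j$ in $\T_d$ are joined by at most $(2\sqrt q)^kq^{-j/2}$ walks of length $k$. The walks counted by $\gamma_k$ are not null-homotopic, so $\gamma_k\le k(2\sqrt q)^k\Gamma_k$. Since also $\gamma_k\le d^k$, the minimum in Theorem \ref{t:finite} with $K=k$ is at least a constant times $\gamma_k/(k^2d^k)$.

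\begin{lemma}[Balls of large norm are rare]\label{l:rare}
If $\mu_G((\rho,1])\le\tau<1$ and $\rho'>\rho$, then
\[
\pr\big(\|A_{o,R}\|>d\rho'\big)\le\frac{6q^R\tau}{\rho'-\rho}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $M$ for $(\rho,1]$, and note that $\rho\ge-1$. On the event in question there is a unit vector $\psi$, supported on the ball, with $\rho'<\langle M\psi,\psi\rangle\le\rho+2\|\Pi\psi\|^2$. By Cauchy--Schwarz, $\|\Pi\psi\|^2\le\sum_{\dist(o,x)\le R}\|\Pi\delta_x\|^2$. By mass transport this sum has mean at most $3q^R\tau$. Markov's inequality finishes the proof.
\end{proof}

\section{Nonbacktracking walks in a ball}\label{s:ball}

In this section we fix reals $T>0$ and $\kappa_0<\kappa$ with $2\kappa T^2>-\pi^2$. We consider a sequence of unimodular random graphs, indexed by reals $m\to\infty$, and put $R=\lfloor Tm\rfloor$. A vertex $x$ is {\bf good} if
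\[
\|A_{x,R}\|\le2\sqrt q\,(1+\kappa_0m^{-2}),
\]
and {\bf bad} otherwise. We assume that for some fixed $c>0$ and all large $m$,
\begin{equation}\label{e:bad}
\pr(o\text{ is bad})\le e^{-cm}.
\end{equation}
Implied constants may depend on the fixed parameters.

\subsection{Weights}

Put $z=2\sqrt q\,(1+\kappa m^{-2})=2\sqrt q\cosh\xi$, where $\xi$ is real or imaginary, so that $m^2\xi^2\to2\kappa$. Define $u_0=0$ and $u_j=1/(z-qu_{j-1})$. Then
\[
u_j=q^{-1/2}\,\frac{\sinh j\xi}{\sinh(j+1)\xi},
\]
with the limiting value if $\xi=0$. Since $2\kappa T^2>-\pi^2$, we have $0<u_1<\dots<u_R<1$ for large $m$. By induction, $u_j$ is the total weight, at $z^{-1}$ per step, of the walks in $\T_d$ from a vertex $v$ to a given neighbor that stop on arrival and until then stay within distance $j-1$ of $v$.

Let $\phi(t)=\sqrt{2\kappa}\coth(\sqrt{2\kappa}\,t)$, or $1/t$ if $\kappa=0$. This function is real and smooth on $(0,T]$. Uniformly for $j/m$ in compact subsets of $(0,T]$, we have
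\begin{equation}\label{e:u}
qu_j^2=1-\frac{2\phi(j/m)+o(1)}{m},\qquad\text{and}\qquad \phi'=2\kappa-\phi^2 .
\end{equation}

For a vertex $x$ and $0\le j\le R$, put
\[
\omega_{x,j}(v)=\one(v\text{ is good})\;u_{\max\{j-\dist(x,v),\,0\}} .
\]
The triangle inequality gives
\begin{equation}\label{e:mono}
\omega_{x,j}\ge\omega_{x',i}\qquad\text{whenever } i+\dist(x,x')\le j.
\end{equation}
A {\bf chain} with $k\ge0$ steps is a sequence $e_0\to\dots\to e_k$. Its weight is $\prod_{i=1}^k\omega_{x,j}(e_i^-)$, which is unchanged when the chain is reversed. Let $W_{x,j}(e,f)$ be the total weight of the chains from $e$ to $f$. The weights of lassos and of closed geodesics are
\[
\alpha_j(e)=W_{e^+,j}(e,\bar e),\qquad \sigma_j(e)=W_{e^-,j}(e,e)-1 .
\]
Put $a_j=\ev\alpha_j$ and $s_j=\ev\sigma_j$. By \eqref{e:mono}, $a_j$ is nondecreasing in $j$.

\begin{lemma}[A priori bound]\label{l:apriori}
There is $N=O(m^2)$ such that $\alpha_j\le N$ and $\sigma_j\le N$ for all $j\le R$.
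\end{lemma}

\begin{proof}
Let $S$ be the sum of $\prod_{i=1}^k\omega_{x,j}(e_i^-)$ over all closed nonbacktracking walks $(e_1,\dots,e_k)$ at $x$ with $k\ge1$. Then $\sigma_j(e)\le S$ if $e^-=x$, and $\alpha_j(e)\le1+S$ if $e^+=x$. If $x$ is bad, then $S=0$.

Suppose that $x$ is good. Lift a walk of nonzero weight to a path $v_0,\dots,v_k$ in $\T_d$, starting from a fixed lift of $x$. Replace the step from $v_{i-1}$ to $v_i$ by any of the walks counted by $u_{j-\dist(x,e_i^-)}$. The resulting walk determines $v_k$, and then its pieces by successive hitting times. It projects to a closed walk within distance $R$ of $x$. Hence
\[
S\le\sum_{n\ge0}z^{-n}A_{x,R}^n(x,x)\le\frac{z}{z-\|A_{x,R}\|}=O(m^2).\qedhere
\]
\end{proof}

\subsection{Prolonging lassos}

Let $h$ be the expected number of half-loops at the root.

\begin{lemma}[Linear inequality]\label{l:linear}
Uniformly for $1\le j\le R$,
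\[
a_j\ge qu_j^2\,a_{j-1}+(q-1)u_js_j+h/d-o(m^{-2}).
\]
\end{lemma}

\begin{proof}
Write $W=W_{o,j}$ and $\omega=\omega_{o,j}(o)$, so that $\omega\in\{0,u_j\}$. Let $e$ enter $o$. Removing the first and last steps of a chain gives
\[
\alpha_j(e)=\one(e=\bar e)+\omega^2\sum_{f,f':\;e\to f,\ e\to f'}W(f,\bar f').
\]
The first term has mean $h/d$. By \eqref{e:mono}, $W(f,\bar f)\ge\alpha_{j-1}(f)$. So the terms with $f=f'$ have total mean at least $qu_j^2(a_{j-1}-Ne^{-cm})$.

The terms with $f\ne f'$ have total mean $q(q-1)u_j\,\ev[\omega W(f,\bar f')]$. Removing the last step of a chain gives $\sigma_j(f)=\omega\sum_{f'\ne f}W(f,\bar f')$, where $f'$ runs over edges leaving $o$. Thus $s_j=q\,\ev[\omega W(f,\bar f')]$, and the claim follows.
\end{proof}

\subsection{Joining lassos}

We first show that, after suitable averaging, an edge function takes similar values on edges with a common tail. No mixing assumption is needed.

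\begin{lemma}[Entropy]\label{l:entropy}
Let $0\le\alpha\le N$ be an edge function with mean $a>0$, and let $\ell\ge1$ be an integer. There is $t$ with $\ell\le t<2\ell$ such that $\beta=P^t\alpha$ satisfies
\[
\ev\sqrt{\beta(f)\beta(f')}\ge a\left(1-\frac{2\log(N/a)}{\ell}\right).
\]
\end{lemma}

\begin{proof}
The numbers $H_t=\ev[P^t\alpha\log P^t\alpha]$ lie in $[a\log a,a\log N]$. So $H_t-H_{t+1}\le a\log(N/a)/\ell$ for some $t\in[\ell,2\ell)$.

Let $x_1,\dots,x_q\ge0$ have mean $\bar x$. The inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ shows that $\frac1q\sum x_i\log x_i-\bar x\log\bar x$ is at least the variance of the numbers $\sqrt{x_i}$. This variance equals
\[
\frac{q-1}{q}\bigg(\bar x-\frac1{q(q-1)}\sum_{i\ne i'}\sqrt{x_ix_{i'}}\bigg).
\]
Apply this to the values of $\beta$ on the successors of an edge entering $o$, and take expectations. We get $H_t-H_{t+1}\ge\frac12\big(a-\ev\sqrt{\beta(f)\beta(f')}\big)$.
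\end{proof}

Let $\Gamma_K'$ be the part of $\Gamma_K$ that comes from closed geodesics, without the added half-loops. We set $\Gamma_0=\Gamma_0'=0$.

\begin{lemma}[Quadratic inequality]\label{l:quadratic}
Let $K$ and $\ell$ be integers with $0\le K\le\ell$ and $\sqrt m\le\ell=o(m)$. Uniformly for $j/m$ in compact subsets of $(0,T]$,
\[
s_j\ge(1-o(1))\left(\frac{\Gamma_K'}{d}+\frac{a_{j-2\ell}^2}{1+s_j}\right)-o(m^{-2}).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator that all vertices within distance $2\ell$ of $o$ are good. By mass transport, $\pr(\chi=0)\le3q^{2\ell}e^{-cm}$. Use the weights $\omega_{o,j}$ and write $W=W_{o,j}$. If $\chi=1$, then by \eqref{e:u} any product of $k\le4\ell$ weights of vertices within distance $2\ell$ of $o$ is at least $(1-o(1))q^{-k/2}$.

There are at most $dKq^K=e^{o(m)}$ closed geodesics of length at most $K$ at $o$. So the chains with at most $K$ steps contribute at least $(1-o(1))\Gamma_K'/d-o(m^{-2})$ to $s_j$. This proves the lemma if $a:=a_{j-2\ell}<m^{-2}$, so assume that $a\ge m^{-2}$.

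Take $t$ and $\beta$ from Lemma \ref{l:entropy}, applied to $\alpha_{j-2\ell}$. For an edge $f$ leaving $o$, consider the chains
\[
f=f_0\to\dots\to f_t\to\dots\to\bar f_t\to\dots\to\bar f_0 .
\]
They have at least $2\ell$ steps. By \eqref{e:mono}, the middle parts, from $f_t$ to $\bar f_t$, have total weight at least $\alpha_{j-2\ell}(f_t)$. Summing over $f_1,\dots,f_t$, these chains have total weight at least $(1-o(1))\chi\beta(f)$.

Next, consider the chains from $f$ to $\bar f$ that meet $\bar f$ only at their end. Splitting a general chain at its first visit to $\bar f$ shows that their total weight is
\[
\frac{W(f,\bar f)}{W(\bar f,\bar f)}=\frac{W(f,\bar f)}{1+\sigma_j(f)}\ge(1-o(1))\frac{\chi\beta(f)}{1+\sigma_j(f)}.
\]
Follow such a chain, step to an edge $f'\ne f$ leaving $o$, follow a chain from $f'$ to $\bar f'$ with at least $2\ell$ steps, and step to $f$. The result is a chain from $f$ to $f$ with more than $K$ steps. Different choices give different chains, because the first visit to $\bar f$ locates the splitting point. Since $qu_j^2\to1$, these chains contribute to $s_j$ at least
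\[
(1-o(1))\,\ev\frac{\chi\beta(f)\beta(f')}{1+\sigma_j(f)}\ge(1-o(1))\frac{\big(\ev\,\chi\sqrt{\beta(f)\beta(f')}\big)^2}{1+s_j},
\]
by Cauchy--Schwarz. Finally, $N\,\pr(\chi=0)=o(a)$ and $\log(N/a)=O(\log m)=o(\ell)$. So by Lemma \ref{l:entropy} the last numerator is at least $(1-o(1))a^2$.
\end{proof}

We now combine the two inequalities. Put $y_j=(q-1)q^{-1/2}a_j$. Lemma \ref{l:linear} gives $s_j\le Cy_j+o(1)$ for a constant $C$. We also have
\[
\frac{(q-1)^2}{qd}=\frac2\nu,\qquad \Gamma_K-\Gamma_K'\le h\sum_{k\text{ odd}}q^{-k/2}=\frac{h\sqrt q}{q-1}.
\]
Hence, under the hypotheses of Lemma \ref{l:quadratic},
\begin{equation}\label{e:riccati}
y_j-y_{j-1}\ge-\frac{2\phi(j/m)+o(1)}{m}\,y_{j-1}+(1-o(1))\left(\frac{2\Gamma_K}{\nu}+\frac{y_{j-2\ell}^2}{1+Cy_j}\right)-o(m^{-2}).
\end{equation}

\section{Bounds on the spectral radius}\label{s:bounds}

\subsection{Blow-up of the Riccati inequality}

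\begin{proposition}\label{p:blowup}
Let $T>0$, $\gamma\ge0$ and $\kappa_0<\gamma-\pi^2/(2T^2)$. No sequence of unimodular random graphs satisfies both \eqref{e:bad} and $\liminf m^2\Gamma_K/\nu\ge\gamma$ with $K=o(m)$.
\end{proposition}

\begin{proof}
Suppose that there is such a sequence. If $\kappa_0<-\pi^2/(2T^2)$, then by \eqref{e:ab} every vertex is bad for large $m$, a contradiction. Otherwise choose $\kappa$ with $\kappa_0<\kappa<\gamma-\pi^2/(2T^2)$, so that Section \ref{s:ball} applies. Put $b=\sqrt{2(\gamma-\kappa)}$. Then $bT>\pi$, and we fix $T_1<T$ with $bT_1>\pi$.

\smallskip
\noindent{\bf Step 1.} We claim that $Y_0:=y_{\lfloor T_1m\rfloor}=O(1/m)$. If not, pass to a subsequence along which $mY_0\to\infty$, and use \eqref{e:riccati} with $K=0$ and $\ell=\lceil\sqrt m\rceil$. Suppose that $y_i\ge Y\ge Y_0$ for some $i\ge\lfloor T_1m\rfloor$. As long as $i+2\ell\le j\le R$ and $y_j\le2Y$, we have
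\[
y_j-y_{j-1}\ge\frac{Y^2}{2(1+2CY)}-O(Y/m)-o(m^{-2})\ge c'\min\{Y,Y^2\}
\]
for a constant $c'>0$. So $y$ exceeds $2Y$ within $2\ell+O(1+1/Y)$ steps after $i$. After $O(\log m)$ such doublings it exceeds the bound given by Lemma \ref{l:apriori}. Together they take $O(\ell\log m+1/Y_0)=o(m)$ steps, so this happens before $j=R$. The contradiction proves the claim.

\smallskip
\noindent{\bf Step 2.} The functions $t\mapsto my_{\lfloor tm\rfloor}$ on $(0,T_1]$ are nondecreasing and uniformly bounded. By Helly's theorem, a subsequence converges pointwise to a function $y$. Use \eqref{e:riccati} with the given $K$ and $\ell=\max\{K,\lceil\sqrt m\rceil\}$, multiply by $m$, and sum over $t_1m<j\le t_2m$. Shifts of the index by $o(m)$ do not change the limit at continuity points of $y$. Bounded convergence therefore gives
\[
y(t_2)-y(t_1)\ge\int_{t_1}^{t_2}(y^2-2\phi y+2\gamma)\,dt\qquad(0<t_1<t_2\le T_1).
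\]
By \eqref{e:u}, the function $w=y-\phi$ satisfies $w(t_2)-w(t_1)\ge\int_{t_1}^{t_2}(w^2+b^2)\,dt$. So $\arctan(w/b)$ is increasing, with derivative at least $b$ almost everywhere. It increases by at least $bT_1>\pi$ on $(0,T_1]$, which is impossible.
\end{proof}

\subsection{The main bound}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:finite}]
Suppose that Theorem \ref{t:main} fails for some $\delta$, and take a sequence of counterexamples with $c\to0$. The violations are strict, so we may assume that $\tau>0$. Put
\[
\Lambda=\min\{\Gamma_K/\nu,\;c/K^2\},\qquad L=\log_q(1/\tau),\qquad m=(\Lambda+L^{-2})^{-1/2}.
\]
Then $m\to\infty$. Along a subsequence, $m^2\Lambda\to\gamma\in[0,1]$ and $m^2/L^2\to1-\gamma$. The violation gives
\[
\kappa_1:=\limsup m^2\left(\frac{\rho}{\rho(\T_d)}-1\right)\le(1-\delta)\gamma-(1+\delta)(1-\gamma)\frac{\pi^2}2<\gamma-(1-\gamma)\frac{\pi^2}2 .
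\]
So we can choose $T$ and $\kappa_0$ with $T^2(1-\gamma)<1$ and $\kappa_1<\kappa_0<\gamma-\pi^2/(2T^2)$.

With $R=\lfloor Tm\rfloor$ we have $\liminf(L-R)/m>0$. By Lemma \ref{l:rare}, the root is bad with probability $O(m^2q^{R-L})$, so \eqref{e:bad} holds. If $\gamma>0$, then $K^2\le c/\Lambda=o(m^2)$ and $\liminf m^2\Gamma_K/\nu\ge\gamma$. If $\gamma=0$, the same two conclusions hold after replacing $K$ by $1$. This contradicts Proposition \ref{p:blowup}.

Theorem \ref{t:finite} is the case $\rho=\lambda_2(G)$, $\tau=1/|G|$.
\end{proof}

\subsection{Finite graphs near the Ramanujan bound}

\begin{proof}[Proof of Theorem \ref{t:near}]
By adjusting the constants we may assume that $\eps$ is small, and hence that $|G|$ is large.

(a) Theorem \ref{t:finite} with $\delta=1/2$ gives $\min\{\Gamma_K/\nu,c_0/K^2\}\le C_0\eps$ for some constants $c_0,C_0$. If $K^2<c_0/(C_0\eps)$, the minimum must be the first term.

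(b) If the $r$-ball about $o$ is not a tree, there is a closed nonbacktracking walk at $o$ of length between $1$ and $2r+1$. By Lemma \ref{l:closed}, this has probability $O(q^r\Gamma_{2r+1})$. Now apply (a). If $2r+1>c/\sqrt\eps$, then $\eps q^r$ is bounded below and the claim is trivial.

(c) Let $n=\lfloor c'/\sqrt\eps\rfloor$ with $c'$ small, and put $p(x)=\sum_{k=n}^{2n}U_k(x/\rho(\T_d))$. For $x\ge\rho(\T_d)-\eps$ we have $U_k(x/\rho(\T_d))\ge(k+1)/2$ for all $k\le2n$, so $p(x)\ge n^2/2$. The identity $U_kU_l=U_{|k-l|}+U_{|k-l|+2}+\dots+U_{k+l}$ shows that $p^2$ is a combination of the $U_j$, $j\le4n$, with coefficients between $0$ and $(n+1)(2j+1)$. By \eqref{e:cheb} and Lemma \ref{l:closed},
\[
\int U_j(x/\rho(\T_d))\,d\mu_G(x)\le q^{-j/2}+2\Gamma_{4n}\qquad(j\le4n).
\]
Part (a) now gives $\int p^2\,d\mu_G=O(n+n^3\eps)=O(n)$. Hence $\mu_G([\rho(\T_d)-\eps,1])=O(n^{-3})$.
\end{proof}

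\section{Random walk on infinite Ramanujan graphs}\label{s:walk}

Let $G$ be an infinite Ramanujan graph. For $z>2\sqrt q$ we have $\Gr_z=(z-A)^{-1}$. Put
\[
F_z(e)=\Gr_z(e^+,e^-)/\Gr_z(e^-,e^-).
\]
This is the weight of the walks from $e^+$ stopped on reaching $e^-$, so it increases as $z$ decreases. The equation $(z-A)\Gr_z=I$ gives
\begin{equation}\label{e:vertex}
\sum_{f:\,f^-=x}F_z(f)=z-\frac1{\Gr_z(x,x)} .
\end{equation}
In particular $F_z\le z$, and we can define $y(e)=\sqrt q\lim_{z\downarrow2\sqrt q}F_z(e)$. On a tree, the usual recursion for first passage gives equality in the first assertion below. In general an inequality survives.

\begin{lemma}[First passage]\label{l:passage}
For every edge $e$ we have $1/y(e)+Py(e)\le2$. Moreover, $y\ge1$, and $y(e)-1\ge(y(f)-1)/q$ whenever $e\to f$.
\end{lemma}

\begin{proof}
Put $a=\Gr_z(e^-,e^-)$, $a'=\Gr_z(e^+,e^+)$ and $b=\Gr_z(e^-,e^+)$. We claim that $aa'\le b(1+b)$. For a loop this is clear. Otherwise, the inverse of the $2\times2$ block of $\Gr_z$ on $\{e^-,e^+\}$ is a Schur complement of $z-A$. Its off-diagonal entry is $-A(e^-,e^+)$ minus a nonnegative sum over walks through the other vertices. Thus $b/(aa'-b^2)\ge1$, as claimed. By \eqref{e:vertex} at $e^+$,
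\[
z-\sum_{f:\,e\to f}F_z(f)=\frac{1+b}{a'}\ge\frac ab=\frac1{F_z(e)} .
\]
Letting $z\downarrow2\sqrt q$ proves the first assertion. It implies that $\inf y\ge1/(2-\inf y)$, which forces $\inf y=1$. Finally, $Py\le2-1/y\le y$, and this gives the last assertion.
\end{proof}

Call a vertex {\bf cyclic} if it carries a half-loop or is the start of a closed geodesic of length at most $k$.

\begin{lemma}[Gain at a cycle]\label{l:gain}
There is $c=c(d,k)>0$ such that $y(e)\ge1+c$ whenever $e^+$ is cyclic.
\end{lemma}

\begin{proof}
By Lemma \ref{l:passage}, it suffices to find a chain of at most $k+1$ steps from $e$ to an edge where $y-1$ is bounded below in terms of $d$ and $k$. Put $x=e^+$. If $x$ carries a half-loop, then $y=\sqrt q$ on it, and it is $e$ or a successor of $e$.

Otherwise let $(w_1,\dots,w_j)$, with $j\le k$, be a closed geodesic at $x$. By \eqref{e:green}, $\Gr_z(x,x)\ge(1+u^k)\,u/(1-u^2)$. Insert this in \eqref{e:vertex} and let $u\uparrow q^{-1/2}$. We find an edge $f$ leaving $x$ with $y(f)\ge1+c_1$, where $c_1=c_1(d,k)>0$.

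If $f\ne\bar e$, then $e\to f$. If $f=\bar e$, $w_1\ne\bar e$ and $w_j\ne e$, then $e\to w_1\to\dots\to w_j\to f$. In the remaining case $f=\bar e$, and after possibly reversing the geodesic, $w_j=e$. The ratios $F_z(w_i)/F_z(\bar w_i)=\Gr_z(w_i^+,w_i^+)/\Gr_z(w_i^-,w_i^-)$ have product $1$, so
\[
\prod_iy(w_i)=\prod_iy(\bar w_i)\ge y(\bar e)\ge1+c_1 .
\]
Thus $y(w_i)\ge(1+c_1)^{1/k}$ for some $i$, and $e\to w_1\to\dots\to w_i$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:walk}]
Let $e_1,e_2,\dots$ be the nonbacktracking random walk from the starting vertex, and put $m_t=\ev\,y(e_t)$. By Lemma \ref{l:passage} and Jensen's inequality,
\[
m_{t+1}\le2-\ev[1/y(e_t)]\le2-1/m_t .
\]
So $m_2\le2$, and by induction $m_t\le t/(t-1)$. Also $m_t\ge1$. Therefore, for $n\ge2$,
\[
\sum_{t\ge n}\ev\big[y(e_t)+1/y(e_t)-2\big]\le\sum_{t\ge n}(m_t-m_{t+1})\le\frac1{n-1}.
\]
By Lemma \ref{l:gain}, the probabilities $p_t^*=\pr(e_t^+\text{ is cyclic})$ satisfy $\sum_{t\ge n}p_t^*=O(1/n)$.

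Now lift the simple random walk to $\T_d$. Given that it is at distance $j\ge1$ from its start, its projection has the law of $e_j^+$. The expected time spent at any one distance is bounded. The distance at time $t$ is at least $t/6$, except with exponentially small probability. So the expected number of visits to cyclic vertices after time $n$ is $O(1/n)$.

Finally, a vertex on a closed walk of length at most $k$ that is not null-homotopic is within distance $k$ of a cyclic vertex. From there the walk reaches a cyclic vertex within $k$ steps with probability at least $d^{-k}$. The bound on $\sum_{t\ge n}p_t$ follows.
\end{proof}

\section{Examples}\label{s:examples}

Throughout this section, $u=q^{-1/2}$ and $\theta=u/(1-u^2)=\sqrt q/(q-1)$. By \eqref{e:green}, $\theta$ is the diagonal Green function of $\T_d$ at $2\sqrt q$.

\subsection{Trees of cycles}

The construction is close to one proposed in \cite[Section 1.4]{agv}, namely a cover of a finite graph in which one loop is kept closed.

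\begin{proof}[Proof of Theorem \ref{t:blocks}]
Take a cycle of length $k$; for $k=1$ this is a loop with two orientations. Attach trees to make it $d$-regular, and call the result $\hat U$. Let the {\bf block} $U$ be the $r$-neighborhood of the cycle. It has $kq^r$ vertices, and each vertex in its set $L$ of leaves lacks $q$ edges. Join every leaf to a leaf in each of $q$ new blocks, and repeat indefinitely. This gives $G_r$.

Choose the root uniformly in a block. Every joining edge is reversed by an automorphism, so $G_r$ is unimodular. The root lies on the cycle with probability $q^{-r}$, which gives $g_{jk}\ge2q^{-r}$.

Put $\Gamma=2q^{-r}\sum_{j\ge1}q^{-jk/2}$ and $H=2\sqrt q-A_U-qu\one_L$. Summing over excursions from the leaves shows that $H$ is positive definite, and that $H^{-1}$ is the restriction to $U$ of the Green function of $\hat U$ at $2\sqrt q$. So by \eqref{e:green}, for a leaf $v$,
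\[
H^{-1}(v,v)=\theta(1+\Gamma),\qquad H^{-1}(v,x)\ge\theta u^{\dist(v,x)} .
\]

Direct the joining edges away from the first block. On such an edge from $x$ to $x'$, use $2\psi(x)\psi(x')\le u\psi(x)^2+u^{-1}\psi(x')^2$. Since $u^{-1}-u=1/\theta$, this bounds the quadratic form of $A$ by the sum over blocks of the form of $A_U+qu\one_L+\theta^{-1}\delta_v\delta_v^{\top}$. Here $v$ is the leaf through which the block is entered, or any leaf for the first block. Hence $\|A\|\le2\sqrt q+t$ whenever $t>0$ satisfies $(H+t)^{-1}(v,v)\le\theta$.

By the resolvent identity,
\[
(H+t)^{-1}(v,v)=\theta(1+\Gamma)-t\sum_{x\in U}H^{-1}(v,x)\,(H+t)^{-1}(x,v).
\]
Entrywise, $(H+t)^{-1}$ is at least the Green function of $\hat U$ at $2\sqrt q+t$, because an excursion from a leaf has smaller weight there than at $2\sqrt q$. So by \eqref{e:green}, it is at least $(\theta-o(1))(u-o(1))^{\dist(x,v)}$ as $t\to0$. Group the vertices $x$ by the height $j$ of their common ancestor with $v$. As $r\to\infty$ and $t\to0$, the sum over $x$ is at least
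\[
(1-o(1))\,\theta^2\sum_{j\ge0}q^{-j}\left(1+j\,\frac{q-1}{q}\right)=(1-o(1))\,\theta^2\,\frac{d}{q-1}.
\]
We may therefore take $t=(1+o(1))\Gamma(q-1)/(\theta d)=(1+o(1))\,2\sqrt q\,\Gamma/\nu$.
\end{proof}

\subsection{Finite graphs with many loops}

We use a theorem of Marcus, Spielman and Srivastava \cite[Theorem 1.4]{mss}. Let $\zeta_i$ be finitely many independent, finitely supported random vectors with $\sum\ev\,\zeta_i\zeta_i^\top\preceq\eta I$ and $\ev\|\zeta_i\|^2\le\alpha$. Then with positive probability
\begin{equation}\label{e:mss}
\Big\|\sum\zeta_i\zeta_i^\top\Big\|\le(\sqrt\eta+\sqrt\alpha)^2 .
\end{equation}
They state the case $\sum\ev\,\zeta_i\zeta_i^\top=I$. The form above follows by scaling and adding short deterministic vectors.

\begin{proof}[Proof of Theorem \ref{t:loops}]
Drop the index $n$, and put $N=|G|$ and $z=d(\rho(G)+\eps)$. We work on the orthogonal complement of the constants, where the eigenvalues $\lambda$ of $A$ satisfy $z-\lambda\ge d\eps$. By Theorem \ref{t:finite}, $z\ge2\sqrt q-O(1/\log^2N)$, and so $z\to2\sqrt q$. We claim that
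\begin{equation}\label{e:trace}
\frac1N\sum_\lambda\frac1{z-\lambda}\le\theta+o(1).
\end{equation}
Let $t_0=C'/\log^2N$ with $C'$ a large constant. By Theorem \ref{t:near}(c), the eigenvalues within $t_0$ of $2\sqrt q$ contribute $O(1/(\eps\log^3N))=o(1)$. For $t\ge t_0$, those with $t\le2\sqrt q-\lambda\le2t$ have $z-\lambda\ge t/2$ and contribute $O(\sqrt t)$. So for fixed $t_1>0$, the eigenvalues within $t_1$ of $2\sqrt q$ contribute $O(\sqrt{t_1})+o(1)$. The others contribute at most $\theta+o(1)$, since Theorem \ref{t:near}(b) implies that $\mu_G\to\mu_{\T_d}$ weakly. Letting $t_1\to0$ proves \eqref{e:trace}.

There are $(1-o(1))dN/2$ undirected edges that are not loops. For such an edge $e$, with ends $x$ and $x'$, put $v_e=\delta_x-\delta_{x'}$ and $w_e=(z-A)^{-1/2}v_e$. Since $\sum v_ev_e^\top=d-A$, we have $\sum w_ew_e^\top\preceq(2/\eps)I$. By \eqref{e:trace},
\[
\sum_e\|w_e\|^2=\sum_\lambda\frac{d-\lambda}{z-\lambda}\le N\big(1+(d-2\sqrt q)\theta+o(1)\big)=N\left(\frac{d}{\sqrt q+1}+o(1)\right).
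\]
So the mean of $\|w_e\|^2$ is at most $2/(\sqrt q+1)+o(1)<0.83$, and a proportion bounded away from zero of the edges have $\|w_e\|^2\le0.9$.

Split these edges into groups of size $\lceil800/\eps\rceil$, discarding the remainder, and pick one uniformly from each group. Apply \eqref{e:mss} with $\eta=1/400$ and $\alpha=0.9$. We obtain a set $E'$ of at least $c\eps N$ edges with $\|\sum_{e\in E'}w_ew_e^\top\|<1$. Form $G'$ by replacing each edge of $E'$ with a half-loop at each of its ends. Its adjacency matrix is $A'=A+\sum_{e\in E'}v_ev_e^\top$. On the complement of the constants, $A\preceq A'\prec z$. Hence $G'$ is connected and $\rho(G')\le\rho(G)+\eps$.

Let $S$ be the set of vertices of $G'$ with a loop, and $S'$ the set of vertices at distance more than $r\ge1$ from $S$. By \eqref{e:cheb}, the matrix $A_r$ of $G'$ has norm $O(rq^{r/2}e^{Cr\sqrt\eps})$ on the complement of the constants. Its row sums exceed $q^r$, and $\langle A_r\one_S,\one_{S'}\rangle=0$. Therefore
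\[
|S||S'|/N^2=O\big(r^2q^{-r}e^{2Cr\sqrt\eps}\big).
\]
For $r=\lceil\log_q(1/\eps)+3\log_q\log(1/\eps)\rceil$, this gives $|S'|=o(N)$.
\end{proof}

\subsection{An infinite Ramanujan graph with many loops}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:walk}]
Fix a large integer $B$, and put $n_i=q^{Bi}$ and $l_i=n_i+B(i+1)$ for $i\ge1$. Then $l_i<2n_i<n_{i+1}$. Root $\T_d$ at $o$, and write $|x|$ for the level of $x$. For every vertex at level $n_i$ choose one descendant at level $l_i$, and let $S_i$ be the set of these descendants. At each vertex of $S=\bigcup_iS_i$, replace the edge to one child by a half-loop. Let $G$ be the component of $o$.

A closed nonbacktracking walk at $o$ is determined by the sequence $x_1,\dots,x_s\in S$ of vertices whose half-loops it uses. Consecutive terms are distinct, and the length of the walk is at least $|x_1|+\sum\dist(x_i,x_{i+1})+|x_s|$.

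Put $\psi(x)=u^{|x|}\sqrt{n_i}$ for $x\in S_i$. If $x\in S_j$ and $x'\in S_i$ have their last common ancestor at level $a$, then
\[
u^{\dist(x,x')}\,\psi(x')/\psi(x)=q^{a-l_i}\sqrt{n_i/n_j}.
\]
Fix $x$ and $i$. At most $2\min\{n_i,n_j\}$ values $a\le n_i$ occur, each for at most $2q^{n_i-a}$ vertices $x'$. A value $a>n_i$ occurs for at most one $x'\ne x$, and only if $i<j$. Hence
\[
\sum_{x'\ne x}u^{\dist(x,x')}\frac{\psi(x')}{\psi(x)}\le\sum_i\frac{4\min\{n_i,n_j\}}{n_{i+1}}\sqrt{\frac{n_i}{n_j}}+\sum_{i<j}\sqrt{\frac{n_i}{n_j}}=O(q^{-B/2}),
\]
which is at most $1/2$ for large $B$. Since $u^{|x|}\le\psi(x)$, it follows that
\[
\sum_{k\ge1}u^kA_k(o,o)\le2\sum_{x\in S}u^{|x|}\psi(x)\le4\sum_i\frac{\sqrt{n_i}}{n_{i+1}}<\infty .
\]
By \eqref{e:green}, the Green function is finite at $2\sqrt q$, so $G$ is Ramanujan.

A uniform ray from $o$ in $\T_d$ meets $S_i$ with probability $1/n_{i+1}$, independently for different $i$. So the nonbacktracking walk in $G$ is at a loop at time $l_i$ with probability at least $1/(2n_{i+1})$. The lift of the simple random walk visits every vertex of its limiting ray, and this ray projects to a nonbacktracking random walk. Thus $\sum_{t\ge n_i}p_t\ge1/(2n_{i+1})$. Choosing the least $i$ with $n_i\ge n$ gives $\sum_{t\ge n}p_t\ge1/(2q^{2B}n)$.
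\end{proof}

\end{document}
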